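\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[equation]{Examples}

\newcommand{\g}{\mathfrak g}
\newcommand{\ce}{\mathfrak c}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\HW}{\widehat W}
\newcommand{\TW}{\widetilde W}
\newcommand{\co}{\mathcal O}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{The cells of dominant alcoves for the classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

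\noindent
Let $\g$ be a complex simple Lie algebra whose affine Weyl group $\HW$ acts on the Euclidean space $V$. A point $x$ of a dominant alcove determines an {\sf ad}-nilpotent ideal $\ce$, spanned by the root spaces $\g_\gamma$ with $(x,\gamma)>1$. The points giving the same ideal form a dominant region $R_\ce$ of the Shi arrangement, and Panyushev \cite{Pa} showed that the walls of $R_\ce$ determine the normalizer of $\ce$.

These regions were introduced in order to describe Kazhdan--Lusztig cells. The two-sided cells of $\HW$ correspond to the nilpotent orbits of the Langlands dual algebra $\g^\vee$ \cite{L4}, and the dominant alcoves of a two-sided cell form a single left cell, called {\it canonical\/} \cite{LX}. Thus $x$ also determines an orbit $\co(x)\subset\g^\vee$, and the problem is to compute it.

For $\mathfrak{sl}_n$ this was done by Shi and Lusztig \cite{S1,LA}, and $\co(x)$ depends only on $\ce$. Fang \cite{Fa} and Fenn--Sommers \cite{FS} expressed the resulting equivalence of ideals through their normalizers and generators. In other types a region $R_\ce$ can meet several cells. Complete descriptions are known in small rank (see e.g. \cite{L1,Be,Du,S2}), and particular cells are known in every rank. The finite classical Weyl groups were treated in \cite{BV}. To our knowledge, no rule for $\co(x)$ has been available for any series other than $\mathfrak{sl}_n$.

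We give such a rule for the three remaining series. It involves the following constants.
\[
\begin{array}{c|c|cc|cc}
\g & \g^\vee & \eta & \pi & b_0 & b_1\\ \hline
\spp_{2n} & \so_{2n+1} & 0&1&1&1\\
\so_{2n+1} & \spp_{2n} & 0&0&1&0\\
\so_{2n} & \so_{2n} & 1&1&0&0
\end{array}
\]
Take the usual coordinates in $V=\BR^n$. Moving $x$ inside its alcove, we assume that it is {\it generic}: none of the numbers $2x_i$ and $x_i\pm x_j$ ($i\ne j$) is an integer. The elements of $Y=\{|x_1|,\dots,|x_n|\}$ are called {\it letters}. A {\it cover\/} of $Y$ consists of
\begin{itemize}
\item a {\it core}, i.e., a family of $m\ge0$ closed intervals of length $1$ whose union $J$ is such that $J\cup(-J)$ is connected or empty;
\item an initial segment $Y_0$ of $Y$;
\item disjoint subsets $Y_1,\dots,Y_r$ of $Y\setminus Y_0$, each of diameter less than $1$.
\end{itemize}
The {\it size\/} of the cover is $k=m+2r$, and its {\it count\/} is
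\[
v=\#\bigl(J\cap(Y_0\cup -Y_0)\bigr)+2\,\#(Y_1\cup\dots\cup Y_r).
\]
Its {\it weight\/} $\wt$ is the least integer that is $\ge v-\eta$ and congruent to $\pi k$ modulo $2$. Our main result (Theorem~\ref{main}) says that the Jordan type $\lb$ of $\co(x)$ is given by
\[
\sum_i\max(\lb_i-j,0)=\max_{\text{covers}}\ (\wt-jk)\qquad (j=1,2,\dots),
\]
and that a greedy procedure finds the maximum. The two orbits with a given very even partition are distinguished by the sign of $x_n$ (Theorem~\ref{veryeven}). This describes all canonical left cells in types $\widetilde B_n$, $\widetilde C_n$ and $\widetilde D_n$. As consequences, we find that half of these sums are invariants of the ideal $\ce$, and we obtain the support varieties of quantum tilting modules in these types.

The proof takes place in the group algebra and needs no Kazhdan--Lusztig polynomial to be computed. Covers give matrix coefficients that do not vanish on a given Kazhdan--Lusztig element, and hence lower bounds for $\lb$. Systems of chains give elements with a prescribed leading term, and hence upper bounds. The two bounds agree by a min-max argument. Its models are Greene's theorem on chains and antichains \cite{Gr}, which underlies the case of $\mathfrak{sl}_n$, and Gerstenhaber's greedy algorithm for ideals (see \cite{FS}).

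\section{Notation and known results}

\subsection*{Alcoves}
We assume $n\ge2$, and $n\ge3$ for $\so_{2n}$. Let $D$ be the infinite dihedral group generated by $\sigma_0:t\mapsto -t$ and $\sigma_1:t\mapsto 1-t$, and put $\tau=\sigma_1\sigma_0$. The group $\TW=D\wr S_n$ acts simply transitively on the components of the set of generic points. One component is
\[
A=\{1/2>x_1>\dots>x_n>0\}.
\]
We have $\TW=\HW\rtimes\Omega$, where $\Omega$ is the stabilizer of the fundamental alcove. Its order is $1,2,4$ in the three cases.

Partitions are ordered by dominance, and $\lb'$ is the conjugate of $\lb$. We write
\[
\lb_{\le k}=\lb_1+\dots+\lb_k,\qquad
\Phi_j(\lb)=\sum_i\max(\lb_i-j,0)=\max_{k\ge0}(\lb_{\le k}-jk).
\]
A partition of known size is determined by the numbers $\Phi_j$, $j\ge1$.

\subsection*{Cells}
For $w\in\HW$, let $C_w=\sum_{u\le w}(-1)^{\ell(w)-\ell(u)}P_{u,w}(1)\,u$ be the Kazhdan--Lusztig element of the group algebra. Let $\co(w)$ be the orbit attached to the cell of $w$, so that $\co(1)$ is regular, and let $\lb(w)$ be its Jordan type. For $\omega\in\Omega$, put $C_{w\omega}=C_w\omega$ and $\lb(w\omega)=\lb(w)$. We write $\co(x)$ and $\lb(x)$ for the invariants of the alcove containing $x$. For $\so_{2n}$, changing the sign of $x_n$ is a diagram automorphism and preserves $\lb(x)$. So we may always take $x_1>\dots>x_n>0$.

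The order on cells is the closure order on orbits \cite{B2}. This has two consequences.
\begin{itemize}
\item[\sf (a)] If a set of partitions is closed downwards, then the $C_w$ with $\lb(w)$ in this set span a two-sided ideal of $\BC\TW$.
\item[\sf (b)] If every wall separating $x$ from $A$ also separates $x'$ from $A$, then $\co(x')\le\co(x)$.
\end{itemize}

A {\it folding\/} of a generic point is its reflection in a wall that separates it from $A$. Foldings strictly decrease the distance to every $a\in A$. If $u$ occurs in $C_w$, then $uA$ is obtained from $wA$ by a sequence of foldings. The basis $\{C_w\}$ is therefore unitriangular with respect to this distance, which gives the following.

\begin{lem}\label{lead}
Let $a\in A$ and $x\in wA$. Suppose that $1$ occurs in $\xi\in\BC\TW$ and that $|ux-a|<|x-a|$ for all other $u$ occurring in $\xi$. Then $C_w$ has a nonzero coefficient in $\xi w$.
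\end{lem}

\subsection*{Simple modules}
Let $G$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, with Lie algebra $\g^\vee$. The characters of the translation subgroup $\BZ^n\subset\TW$ are the points of a maximal torus of $G$. A simple $\TW$-module $E$ is finite-dimensional. Choose a weight $s$ of $\BZ^n$ in $E$, and a simple constituent of the weight space under the Weyl group of $Z_G(s)^\circ$. The Springer correspondence attaches to this constituent a nilpotent orbit of $Z_G(s)^\circ$; our normalization sends the trivial module to the regular orbit. Let $\lb(E)$ be the Jordan type of this orbit in $\g^\vee$. It does not depend on the choices.

\begin{thm}[Lusztig]\label{lusztig}
If $C_wE\ne0$, then $\lb(E)\le\lb(w)$. Moreover, $C_wE\ne0$ for some $w$ with $\lb(w)=\lb(E)$.
\end{thm}

This is the case $q=1$ of the classification of simple modules by cells \cite{L3}, \cite[\S4]{L4}, combined with \cite{B2}. Indeed, each simple module has a least cell acting nontrivially on it. If this cell corresponds to a nilpotent element $e$, then the module is a composition factor of a standard module $H_*(\mathcal B^s_e)$. All factors of $H_*(\mathcal B^s_e)$ have both their cell and their Springer orbit at least $Ge$. Every simple module is also a factor of the standard module given by its own Springer orbit \cite{Ka}. Hence the two invariants agree. The cited papers deal with simply connected groups. One passes to $\TW$ by restricting to the normal subgroup $\HW$, which has finite index.

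\section{The partition of a simple module}

For finite-dimensional $D$-modules $U$ and $U'$, the group $\TW$ acts on $(U\oplus U')^{\otimes n}$. Let $T_N(U,U')$ be the submodule spanned by the tensors with exactly $N$ factors in $U$ and the others in $U'$. If $t_i$ is the trace of $\sigma_i$ on $U$, we put
\[
\kappa(U)=\sum_{i=0,1}\bigl(b_it_i-\tfrac12t_i^2\bigr).
\]

\begin{prop}\label{tensor}
Let $E$ be a simple $\TW$-module and $\lb=\lb(E)$.
\begin{itemize}
\item[\sf (i)] If $E$ is a composition factor of $T_N(U,U')$ and $k=\dim U$, then $\lb_{\le k}\ge 2N+\kappa(U)$.
\item[\sf (ii)] For every $j\ge1$, one can choose such $U,U',N$ with $\Phi_j(\lb)=2N+\kappa(U)-j\dim U$.
\end{itemize}
\end{prop}

\begin{proof}
We first rewrite the description of the Springer correspondence by symbols \cite[13.3]{Ca}. Put $c=0,1,2$ for $SO_{2a}$, $Sp_{2a}$, $SO_{2a+1}$, respectively. Given a bipartition $(\alpha,\beta)$ of $a$, merge the numbers
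\[
2\alpha_i+c+2-4i,\qquad 2\beta_i-c+2-4i\qquad(i\ge1)
\]
into a sequence $e_1\ge e_2\ge\cdots$. In the sequence $(e_i+2i-1)_{i\ge1}$, replace any two consecutive terms of the form $h-1,h+1$ by $h,h$. The result is the Jordan type $\mu$ of the Springer orbit. Summing the first $k$ terms gives
\begin{equation}\label{symbol}
\mu_{\le k}\ \ge\ \max_{p+q=k}\bigl(2\alpha_{\le p}+2\beta_{\le q}+c(p-q)-(p-q)^2\bigr),
\end{equation}
with equality if $k=0$ or $\mu_k>\mu_{k+1}$.

The module $E$ is labelled by a family of partitions $\mu^F$, indexed by the simple $D$-modules $F$. Suppose that $F$ occurs $p_F$ times in $U$. By Schur--Weyl duality, the largest $N$ for which $E$ is a factor of some $T_N(U,U')$ equals $\sum_F\mu^F_{\le p_F}$.

The partition $\lb$ is the union of the following ones. A two-dimensional $F$ contributes two copies of $\mu^F$, and both $\sigma_i$ have trace zero on it. The two characters with $\tau=\pm1$ carry a bipartition $(\alpha^\pm,\beta^\pm)$, where $\alpha^\pm$ belongs to $\sigma_0=1$. They contribute its Springer partition for $c=b_0\pm b_1$. The difference of their multiplicities in $U$ is $d_\pm=(t_0\pm t_1)/2$, and
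\[
(b_0+b_1)d_+-d_+^2+(b_0-b_1)d_--d_-^2=\kappa(U).
\]
Now (i) follows from \eqref{symbol}. For (ii), select in each of these partitions exactly the parts greater than $j$, and use the case of equality.
\end{proof}

\section{Covers give a lower bound}

The group $D$ acts on functions on $\BZ$ by $(\tau f)(d)=f(d+1)$ and $(\sigma_0f)(d)=f(-d)$.

\begin{lem}\label{toeplitz}
Let $m\ge1$, and let $f$ be an even function on $\{d\in\BZ:|d|<m\}$ that is sufficiently close to the delta function $\delta_0$. There are semisimple $m$-dimensional $D$-modules $U_+$ and $U_-$ of functions on $\BZ$ with the following properties:
\begin{itemize}
\item[\sf (i)] each of them contains an extension of $f$;
\item[\sf (ii)] every function on $2m$ consecutive integers extends to an element of $U_++U_-$;
\item[\sf (iii)] $\kappa(U_+)+\kappa(U_-)=-2\eta$, and $\kappa(U_\pm)\equiv\pi m \pmod 2$.
\end{itemize}
\end{lem}

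\begin{proof}
Put $f(\pm m)=t$ and consider the matrix $(f(a-b))_{0\le a,b\le m}$. For $f=\delta_0$, its determinant is $1-t^2$. Hence, for nearby $f$, it is singular at two values $t_\pm$ close to $\pm1$, with one-dimensional kernel. The kernel is spanned by the coefficient vector of a polynomial $P_\pm(\zeta)$ close to $\zeta^m\mp1$. By the symmetry of the matrix, $P_\pm$ is reciprocal up to sign.

Let $U_\pm=\ker P_\pm(\tau)$. The kernel equations say that $f$ satisfies this recurrence on $[-m,m]$, which gives (i). The product $P_+P_-$ has $2m$ distinct nonzero roots, which gives (ii) and semisimplicity.

By continuity, the traces may be computed for $\zeta^m\mp1$. The pairs $(t_0,t_1)$ are then $(1,1)$ and $(1,-1)$ for odd $m$, and $(2,0)$ and $(0,0)$ for even $m$. This gives (iii).
\end{proof}

\begin{thm}\label{lower}
Every cover of size $k$ satisfies $\lb(x)_{\le k}\ge\wt$.
\end{thm}

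\begin{proof}
1. {\it Levels.} Replacing some intervals of the core by their negatives, arrange that all midpoints are nonnegative, and order the intervals by midpoints. By connectedness, they are
\[
J_i=[\,i-u_i,\ i+1-u_i\,]\quad(0\le i<m),\qquad 0\le u_0\le u_1\le\cdots,\quad u_0\le1/2.
\]
We may assume that they cover $Y_0$. For $y\in Y_0$, let $i$ be the least index with $y\in J_i$. Put $\nu_y=0$ if $y\le u_0$. Otherwise put $\nu_y=i+1$ if $y\in J_{i+1}$, and $\nu_y=i+\frac12$ if not. Then $\nu_y$ is nondecreasing in $y$, and $\nu_y\le m-\frac12$.

Let $K$ be the set of letters of $Y_0$ with $\nu_y\in\BZ$, and let $L=Y_0\setminus K$. If the original core contains both $y$ and $-y$, then $y\in K$. Therefore
\begin{equation}\label{count}
v\le2\#K+\#L+2s,\qquad\text{where } s=\#(Y_1\cup\dots\cup Y_r).
\end{equation}
With $u_{-1}=-u_0$, we have $\lfloor\nu_y\rfloor-u_{\lfloor\nu_y\rfloor}\le y\le\lceil\nu_y\rceil-u_{\lceil\nu_y\rceil-1}$. So, for $y\le y'$ in $Y_0$,
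\begin{equation}\label{walls}
y'-y<\max\bigl(1,\lceil\nu_{y'}\rceil-\lfloor\nu_y\rfloor\bigr),\qquad
y'+y<\max\bigl(1,\lceil\nu_{y'}\rceil+\lceil\nu_y\rceil\bigr).
\end{equation}

2. {\it Moving $x$ upwards.} For a small generic $\ep>0$, replace each $y\in K$ by $(1-\ep)\nu_y+\ep^2y$ and each $y\in L$ by $(1+\ep)\nu_y+\ep^2y$. Add the same large integer to all letters outside $Y_0$. By \eqref{walls}, every wall separating the old point from $A$ also separates the new one. In view of {\sf (b)}, we may assume that $x$ is the new point. Regard the letters not used by the cover as singletons $Y_{r+1},Y_{r+2},\dots$.

3. {\it The support of $C_w$.} Write $x=wa$ with $a\in A$, and $C_ww^{-1}=\sum_gc_g\,g$. For $g\in\TW$ and a letter $y$, exactly one coordinate of $gx$ has the form $\pm(y+d_y)$ with $d_y\in\BZ$. Call $g$ {\it balanced\/} if $\sum_{y\in Y_i}d_y=0$ for all $i\ge1$. We claim that
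\begin{equation}\label{box}
|\nu_y+d_y|\le m-\tfrac12\ \text{ for all } y\in Y_0,\quad\text{if $g$ is balanced and } c_g\ne0.
\end{equation}

Let $\psi:\BR\to\BR$ be a nondecreasing map that commutes with $D$ and collapses the $\frac18$-neighbourhood of each point of $\frac12\BZ$ to that point. Apply it to vectors coordinatewise, and let $\omega$ be a convex even function. A folding of $z$ replaces $\psi(z)$ by a point of the segment joining $\psi(z)$ to its image under a linear reflection. Hence it does not increase $\sum_i\omega(\psi(z_i))$.

On the other hand, the numbers $\psi(y)$, $y\in Y_i$, differ by at most $1$. Adding to them integers with sum zero cannot decrease the sum of the values of $\omega$. It follows that
\[
\sum_{y\in Y_0}\omega(\nu_y+d_y)\le\sum_{y\in Y_0}\omega(\nu_y).
\]
Taking $\omega(t)=\max(0,|t|-m+\frac12)$ proves \eqref{box}.

4. {\it A nonzero sum.} Let $\Theta(g)=1$ if $g$ is balanced and $d_y=0$ for all $y\in L$, and let $\Theta(g)=0$ otherwise. For an even function $f$, the sum
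\[
Q(f)=\sum_gc_g\,\Theta(g)\prod_{y\in K}f(\nu_y+d_y)
\]
is a polynomial in $f(0),\dots,f(m-1)$, by \eqref{box}. Suppose that $g$ contributes to the monomial $\prod_Kf(\nu_y)$. Then $\sum_K(\nu_y+d_y)^2=\sum_K\nu_y^2$, and so
\[
\sum_K(y+d_y)^2-\sum_Ky^2=\ep\sum_Kd_y^2+O(\ep^2).
\]
This difference is nonnegative for small $\ep$, since there are finitely many possibilities for the $d_y$. The same holds for each $Y_i$ with $i\ge1$, so $|gx|\ge|x|$. But every folding of the dominant point $x$ strictly decreases its norm, and later foldings do not increase it. Hence $g=1$.

The monomial thus has coefficient $1$, and we can fix $f$ as in Lemma~\ref{toeplitz} with $Q(f)\ne0$.

5. {\it Matrix coefficients.} We expand $\Theta$ on the finite support of $C_ww^{-1}$. For $y\in L$, condition \eqref{box} confines $d_y$ to $2m$ consecutive integers. There $\delta_0(d_y)$ is the sum of an element of $U_+$ and an element of $U_-$. For $i\ge1$, the indicator function of $\sum_{Y_i}d_y=0$ is a linear combination of functions $\prod_{Y_i}\zeta_i^{d_y}$ with $\zeta_i\ne0,\pm1$. The function $d\mapsto\zeta_i^d$ generates a simple two-dimensional $D$-module $F_i$.

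Some term of this expansion has a nonzero sum. That is,
\[
\sum_gc_g\prod_{y\in Y}f_y(d_y)\ne0,
\]
where $f_y\in F_i$ for $y\in Y_i$, and $f_y\in U_\pm$ for $y\in L_\pm$, with $L=L_+\sqcup L_-$. By \eqref{box} and Lemma~\ref{toeplitz}(i), a letter of $K$ can be counted in either $U_+$ or $U_-$. More precisely, we first expand the factors indexed by $L$, which fixes $L_\pm$. We then choose a sign, extend $f$ within the corresponding module $U_\pm$, and expand the remaining factors.

Evaluation at $0$ is a $\sigma_0$-invariant functional on each of these modules. Therefore $g\mapsto\prod_yf_y(d_y)$ is a matrix coefficient of the semisimple module $T_{N_\pm}(U,U')$, where
\[
U=U_\pm\oplus F_1\oplus\dots\oplus F_r,\qquad U'=U_\mp\oplus\bigoplus_{i>r}F_i,\qquad N_\pm=\#K+\#L_\pm+s.
\]
So $C_w$ acts nontrivially on a simple summand. Theorem~\ref{lusztig} and Proposition~\ref{tensor}(i) give $\lb(x)_{\le k}\ge2N_\pm+\kappa(U_\pm)$ for both signs. By \eqref{count} and Lemma~\ref{toeplitz}(iii), these two bounds have average at least $v-\eta$, and both are congruent to $\pi k$. Hence one of them is at least $\wt$.

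If $m=0$, the same argument applies with $Y_0=\varnothing$ and $U_\pm=0$, and gives $\lb(x)_{\le k}\ge2s=\wt$.
\end{proof}

\section{Chains give an upper bound}

Put $Z=Y\cup-Y$. A {\it level function\/} is an odd map $c:Z\to\frac12\BZ$, and we write $e(z)=z-c(z)$. Let $\Gamma\subset\TW$ be the stabilizer of the point $o=(c(x_1),\dots,c(x_n))$. It acts on $x-o$ by signed permutations, so it is identified with the group of odd permutations of $Z$ that preserve $c$ modulo $\BZ$.

An element $u\ne1$ of $\Gamma$ is called {\it lowering\/} if every point of maximal level among those moved by $u$ has a larger value of $e$ than the other points of its $u$-orbit. The proof of the next lemma passes through a finite subgroup by the pattern map of \cite{BB}.

\begin{lem}\label{pattern}
Suppose that $1$ occurs in $\xi\in\BC\Gamma$ and that all other elements occurring in $\xi$ are lowering. Then there is a simple $\TW$-module $E$ with $\xi E\ne0$ and $\lb(E)\ge\lb(x)$.
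\end{lem}

\begin{proof}
Take $a\in A$ close to $0$. For small $\ep>0$, put
\[
x'=o+\ep(x-o),\qquad a'=o-\ep\varphi(o-a),
\]
where $\varphi$ is an odd increasing function applied coordinatewise. These points lie in the same chambers of $\Gamma$ as $x$ and $a$, respectively. If $\varphi$ grows fast enough, the sign of $|ux'-a'|-|x'-a'|$ is decided by the moved coordinate on which $|o-a|$ is largest. So it is negative for lowering $u$.

Write $a'\in gA$ and $x'\in gw'A$. By Lemma~\ref{lead}, $C_{w'}$ occurs in $g^{-1}\xi gw'$. Hence $\xi$ does not lie in the ideal $I$ spanned by the $C_u$ with $\lb(u)\not\ge\lb(w')$. The two-sided ideal of $\BC\Gamma$ generated by $\xi$ is generated by an idempotent. This idempotent is nonzero in $\BC\TW/I$, so it acts nontrivially on some simple module $E$ of that algebra. Then $\xi E\ne0$, and $\lb(E)\ge\lb(w')$ by Theorem~\ref{lusztig}.

It remains to compare $w'$ with $x$. The element $gC_{w'}(gw')^{-1}$ contains $1$. Each of its other terms acts on $x'$ by a sequence of reflections in walls through $o$, each wall separating the current point from $a'$. Applied to $x$, the same reflections are foldings. By Lemma~\ref{lead} and {\sf (a)}, we obtain $\lb(x)\le\lb(w')$.
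\end{proof}

A {\it chain\/} is a subset of $Z$, possibly empty, whose elements differ pairwise by more than $1$. It is {\it free\/} if it is disjoint from its negative. A {\it centred chain\/} is a chain $H\cup L\cup-H$, where $L$ is free and $H\subset Y$ lies above $L\cup-L$. We call $l=\#L$ its {\it defect}.

Each centred chain is given a {\it type\/} $i\in\{0,1\}$. The type $i\equiv l+1\pmod2$ is always allowed. The other type is allowed if $H$ is empty, or if two consecutive elements of the chain in $[-\min H,\min H]$ differ by more than $2$.

A {\it system\/} is a family of free chains and centred chains that use disjoint sets of letters. Its {\it order\/} $j$ is twice the number of free chains plus the number of centred chains. Its {\it loss\/} $X$ is twice the number of unused letters plus the sum of the defects.

\begin{thm}\label{upper}
Suppose that a system has order $j$ and loss $X$, and that, for $i=0,1$, its centred chains of type $i$ correspond to an entry $\epsilon_i$ of the table
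\[
\begin{array}{l|cc}
\text{centred chains of type } i & b_i=0 & b_i=1\\ \hline
\text{none} & 0 & 1/2\\
\text{one, of defect } 0 & 1/2 & 0\\
\text{one, of even defect} & & 0\\
\text{one, of odd defect} & -1/2 & 1\\
\text{one of defect $0$ and one of odd defect} & & -1/2\\
\text{one of defect $1$ and one of even defect } (i=0) & -1 &
\end{array}
\]
Then $\Phi_j(\lb(x))\le X+\epsilon_0+\epsilon_1$.
\end{thm}

\begin{proof}
Give consecutive integer levels to the elements of a free chain. Along a centred chain, let the level grow in steps of $1$, with one step of $2$ at the long gap if the type requires it. Normalize so that the level is odd on $H\cup-H$ and lies in $\frac i2+\BZ$. Give unused letters level $0$, and extend by oddness. Both $c$ and $e$ then increase strictly along each chain. On a centred chain of type $i$, the transposition $s_z=(z,-z)$ acts on the corresponding coordinate as a conjugate of $\sigma_i$.

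For a free chain $C$, let $\Alt_C$ be the antisymmetrizer of the group of permutations of $C$. For a centred chain, put $B=H\cup L$ and
\[
p_T=\prod_{z\in T}\frac{1-s_z}2\prod_{z\in B\setminus T}\frac{1+s_z}2\qquad(T\subset B).
\]
Choose $\rho\in\{-1,0,1\}$ with $\rho\equiv l+1\pmod2$, set $\theta=(l+1-\rho)/2$, and define
\[
\xi_\rho=\Alt_B\Bigl(\sum_{T\subset L,\ \#T<\theta}p_T\ +\sum_{T\subset L,\ \#T\ge\theta}p_{T\cup H}\Bigr).
\]
Any odd permutation of $B\cup-B$ that moves a point of $H$ is lowering. The remaining terms of $\xi_\rho$ add up to $2^{-\#H}\Alt_L$, and nontrivial permutations of a free chain are lowering. Hence Lemma~\ref{pattern} applies to the product $\xi$ of these elements over all chains. We take $\rho=1$ for even $l$ and $\rho=0$ for odd $l$.

Let $E$ be the resulting module. Choose $U,U',N$ as in Proposition~\ref{tensor}(ii), and put $k=\dim U$. Then $\xi$ is nonzero on $T_N(U,U')$. Antisymmetrization allows at most $k$ tensor factors from $U$ on each free chain.

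The eigenspaces of $\sigma_i$ in $U$ have dimensions $(k\pm t_i)/2$. So the number of factors from $U$ on a centred chain is at most $(k+t_i)/2+\theta-1$ for a term of the first sum, and at most $(k-t_i)/2+l-\theta$ for a term of the second. Twice this number is thus at most $k+l+\delta$, where
\[
\delta=|t_i-\rho|-1 .
\]
If $l=0$ and $\rho=1$, the first sum is empty and we may take $\delta=-t_i$. Adding over all letters gives $2N\le X+jk+\sum\delta$. Therefore
\[
\Phi_j(\lb(x))\le\Phi_j(\lb(E))\le X+\sum_{i=0,1}\Bigl(b_it_i-\tfrac12t_i^2+\sum_{\text{type }i}\delta\Bigr).
\]
Maximizing each bracket over $t_i\in\BZ$ gives the first five rows of the table.

For the last row we couple the two chains. Let $B'$ be the set $B$ of the chain of defect $1$, and let $\xi_{\pm1}$ refer to the chain of even defect. Replace the product of their two elements by
\[
\Alt_{B'}p_\varnothing\,\xi_{1}+\Alt_{B'}p_{B'}\,\xi_{-1}.
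\]
The terms that fix the set $H$ of the even chain pointwise are unchanged. The other terms are still lowering. Indeed, the only nontrivial odd permutation of $B'\cup-B'$ that can fail to be lowering is the sign change of the middle point. That point may be given level $0$, while $H$ has positive levels.

For the two summands, $\sum\delta=\pm t_0+|t_0\mp1|-2$. Finally, $t+|t-1|-2-t^2/2\le-1$ for all $t$.
\end{proof}

The simplest systems are obtained as follows. Call $S=\{s_1<s_2<\cdots\}\subset Y$ {\it $j$-sparse\/} if no interval of length $1$ contains more than $j$ of its elements. Put $s_0=0$ and
\[
M(S)=\max\{p+q\mid 0\le p\le q\le\#S,\ s_p+s_q<1\}.
\]
This is the largest number of points of $S\cup-S$ in an interval of length $1$ containing $0$.

\begin{lem}\label{natural}
Let $S$ be $j$-sparse.
\begin{itemize}
\item[\sf (i)] If $M(S)\le j$, there is a system of order $j$ that uses exactly the letters of $S$. It has no centred chain if $j$ is even. It has one, of type $1$ and defect $0$, if $j$ is odd.
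\item[\sf (ii)] If $M(S)\le j+1$ and $S\ne\varnothing$, there is also such a system. Its centred chains are one of type $0$ and defect $1$ and, if $j$ is even, one of type $1$ and defect $0$.
\end{itemize}
\end{lem}

\begin{proof}
Take $S\cup-S$ in case (i), and remove $-s_1$ from it in case (ii). No interval of length $1$ contains more than $j$ points of the resulting set. Number its points consecutively in increasing order, giving $s_1$ the number $1$ in case (i) and $0$ in case (ii). The residue classes modulo $j$ are chains. Negation acts on the classes by $i\mapsto1-i$ in case (i), and by $i\mapsto-i$ in case (ii), apart from the point $s_1$. Take the fixed classes and one class from each pair.
\end{proof}

\section{The two bounds coincide}\label{greedy}

Fix $j\ge1$. The following procedure produces an integer $X$ and an outcome, {\sf A} or {\sf B}.

\smallskip\noindent
{\bf Step 1.} Scan the letters in decreasing order. Accept $y$ if fewer than $j$ accepted letters lie in $(y,y+1)$. The set $S_j$ of accepted letters is $j$-sparse.

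\smallskip\noindent
{\bf Step 2.} Starting with $S=S_j$, delete the least element of $S$ as long as $M(S)>j+\eta+1$. For the final set $S=\{s_1<s_2<\cdots\}$, put
\[
M=M(S),\qquad O=Y\setminus S,\qquad X=2\#O+\max(0,M-j).
\]

\noindent
{\bf Step 3.} Choose an initial letter $h$ as follows.
\begin{itemize}
\item If $M=j+\eta+1$, take a pair $(p,q)$ realizing $M$ with $p$ least, and put $h=h_0=s_p$.
\item If $M=j+\eta$, take such a pair with $q$ least, and put $h=h_1=s_q$.
\item If $M<j$ and $\eta=0$, let $h=h_1$ be the least element of $S$ such that $[h-1,h]$ contains $j$ elements of $S$.
\item If $M\le j$ and $\eta=1$, stop with outcome {\sf B}.
\end{itemize}
Put $z_0=-h$. Let $h_{i+1}$ be the least $y\in S$ such that $[y-1,y]$ contains $j$ elements of $S$ greater than $h_i$. Let $z_{i+1}$ be the least element of $O$ greater than $z_i+1$. Missing elements are taken to be $\infty$. Now test, in this order, the inequalities
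\begin{equation}\label{tests}
h_1<z_0+2,\quad z_1<h_1,\quad h_2<z_1+2,\quad z_2<h_2,\quad\dots
\end{equation}
The outcome is {\sf A} if the first one to fail is $h_{r+1}<z_r+2$, and {\sf B} if it is $z_r<h_r$. This also defines $r$.

\begin{thm}\label{main}
Let $x$ be dominant and $\lb=\lb(x)$. Then $\Phi_j(\lb)$ is the maximum of $\wt-jk$ over all covers. It equals
\begin{itemize}
\item[\sf (i)] the least even integer $\ge X-\eta$, if $j\equiv\pi\pmod2$;
\item[\sf (ii)] $X-\eta$ for outcome {\sf A} and $X-\eta+1$ for outcome {\sf B}, if $j\not\equiv\pi\pmod2$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{lower}, it suffices to find a cover for which $\wt-jk$ is at least the stated number, and to bound $\Phi_j(\lb)$ from above by that number.

1. {\it Preliminary observations.} Call $z\in O$ {\it blocked\/} if $(z,z+1)$ contains $j$ elements of $S$. If nothing is deleted in Step~2, all elements of $O$ are blocked.

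Suppose something is deleted. Before the last deletion, a maximizing pair has $p\ge2$, because $q\le j$. After it, $(p-1,q-1)$ is a maximizing pair. So $M\ge j+\eta$, and $[h-1,h]$ contains $\pm s_1$. All elements of $O$ greater than $s_1$ are blocked.

In either case, every element of $O$ greater than $\min(h,1-h)$ is blocked. Sparseness gives $h_{i+1}>h_i+1$, and the definition of $h_{i+1}$ gives
\begin{equation}\label{block}
z\in O,\ z>h_i\quad\Longrightarrow\quad h_{i+1}<z+1.
\end{equation}
If $M\ge j+\eta$, it follows by induction that $h_i<z_i+1$ whenever $z_i$ is finite.

2. {\it The cover.} Suppose first that $M\ge j+\eta$. The core consists of the intervals $[h_i-1,h_i]$ with $i\le r$, together with the intervals $[-z_i-1,-z_i]$. The latter are taken for $1\le i\le r$ in outcome {\sf A}, and for $1\le i<r$ in outcome {\sf B}. These intervals are disjoint, and the valid inequalities in \eqref{tests} give the required connectedness. Their number $m$ is congruent modulo $2$ to $X-\eta$ in outcome {\sf A}, and to $X-\eta+1$ in outcome {\sf B}.

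Let $Y_0$ consist of the letters $\le z_r+1$ in outcome {\sf A}, and of those $\le h_r$ in outcome {\sf B}. The interval $[h-1,h]$ contains $M$ points of $S\cup-S$, and every other interval of the core contains $j$. All these points lie in $Y_0\cup-Y_0$.

For $z\in O\cap Y_0$, the core contains $-z$ by the definition of the $z_i$. It also contains $z$, by \eqref{block}. Here one uses that, in outcome {\sf A}, the inequality $z>h_r$ would imply $z>h_{r+1}-1>z_r+1$.

If $M<j+\eta$, take the empty core and $Y_0=\varnothing$. For $\eta=0$ we then have $h_1>1$, so the outcome is {\sf A} with $r=0$. Thus the congruence for $m$ holds in this case too.

Finally, take the least $z\in O$ not yet used, let the next set $Y_i$ be $Y\cap[z,z+1]$, and repeat. Each of these sets contains $j$ elements of $S$. The resulting cover has $v-jk=X$ and $k\equiv m\pmod2$. Hence $\wt-jk$ is the least integer $\ge X-\eta$ that is congruent to $(j+\pi)m$. This is the stated number.

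3. {\it The upper bound in case {\sf (i)} and for outcome {\sf B}.} If $M=j+2$, delete one more least element of $S$, which lowers $M$ to $j$. Then Lemma~\ref{natural} gives a system of order $j$ and loss $X$; we use part (i) for even $X$ and part (ii) for odd $X$. The values of $\epsilon_0+\epsilon_1$ in Theorem~\ref{upper} are as follows.
\[
\begin{array}{c|cccc}
(j,X)\bmod2 & (0,0)&(0,1)&(1,0)&(1,1)\\ \hline
\g=\spp_{2n} & 1&1&1/2&3/2\\
\g=\so_{2n+1} & 1/2&3/2&1&1\\
\g=\so_{2n} & 0&0&1/2&-1/2
\end{array}
\]
Taking integer parts, we obtain the bound required in (i), and the bound $X-\eta+1$ in (ii).

4. {\it The upper bound in case {\sf (ii)} for outcome {\sf A}.} Put
\[
L=\{h_i\mid i\le r\}\cup\{-z_1,\dots,-z_r\},\qquad H=\{h_i\mid i>r,\ h_i<\infty\}.
\]
Since $h_{r+1}>z_r+2$, the set $H\cup L\cup-H$ is a centred chain, and we may give it the type congruent to its defect $l=m$.

Let $S^-$ be $S$ with all the $h_i$ removed. By construction, any interval of length $1$ containing $j$ elements of $S$ contains some $h_i$. So $S^-$ is $(j-1)$-sparse.

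We claim that $M(S^-)\le j+\eta-1$. This is clear if $M<j+\eta$. If $M=j+\eta$, every maximizing pair $(p',q')$ has $q'\ge q$, so its interval loses one of $\pm h$. If $M=j+\eta+1$, every maximizing pair has $p'\ge p$, so its interval loses both of $\pm h$. In that case, a pair with sum $M-1$ has $q'\ge\lfloor M/2\rfloor\ge p$, so its interval loses at least one. This proves the claim.

Apply Lemma~\ref{natural} to $S^-$ and $j-1$, using part (i) if $\eta=0$ and part (ii) if $\eta=1$. In the latter case $j$ is even and $M\ge3$, so $S$ has two letters less than $1$ and $S^-\ne\varnothing$. Adding our centred chain, we obtain a system of order $j$ and loss
\[
2(\#O-r)+l+\eta=X.
\]
The pairs $(\epsilon_0,\epsilon_1)$ are as follows.
\[
\begin{array}{c|cc}
 & l\text{ even} & l\text{ odd}\\ \hline
\g=\spp_{2n} & (0,0)&(1/2,-1/2)\\
\g=\so_{2n+1} & (0,0)&(1/2,-1/2)\\
\g=\so_{2n} & (-1,0)&(-1/2,-1/2)
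\end{array}
\]
In all cases Theorem~\ref{upper} gives $\Phi_j(\lb)\le X-\eta$.
\end{proof}

\section{The case of very even partitions}

The partition $\lb(x)$ determines $\co(x)$ unless $\g=\so_{2n}$ and all parts are even. In that case there are two orbits.

\begin{thm}\label{veryeven}
Let $\g=\so_{2n}$ and let $\lb$ be very even. The two canonical left cells with partition $\lb$ consist of the dominant $x$ with $\lb(x)=\lb$ and, respectively, $x_n>0$ or $x_n<0$.
\end{thm}

\begin{proof}
Let $x_n>0$ and $\lb(x)=\lb$. Put $S_0=\varnothing$. Induction along the scan in Step~1 shows that $S_{j-1}\subset S_j$. It also shows that a letter $z\notin S_{j-1}$ belongs to $G_j=S_j\setminus S_{j-1}$ if and only if $G_j$ does not meet $(z,z+1)$. In particular, $G_j$ is a chain.

Let $x^+=x+(1,\dots,1)$ and $\mu=\lb(x^+)$. Then $\co(x^+)\le\co(x)$ by {\sf (b)}. Theorem~\ref{main} gives $\Phi_j(\mu)=2\#(Y\setminus S_j)$, so $\mu'_j=2\#G_j$.

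We claim that $\mu=\lb$. Otherwise, take the least $j$ with $\Phi_j(\lb)>\Phi_j(\mu)$. If $j>1$, then $\lb'_j<\mu'_j\le\mu'_{j-1}=\lb'_{j-1}$, so $j-1$ is a part of $\lb$. Thus $j$ is odd. By Theorem~\ref{main}(i), $M(S_j)\ge j+2$, whence $j\ge3$ and $M(S_{j-1})\ge j$.

Run the procedure for $j-1$. Since $\Phi_{j-1}(\lb)=\Phi_{j-1}(\mu)$, we must have $M(S_{j-1})=j$, no deletions, and outcome {\sf A}. An interval realizing $M(S_j)$ then realizes $M(S_{j-1})$ and contains $\pm g_1$ for some $g_1\in G_j$. So $g_1<1-h_1$. Also $h_1>1/2$, since $M(S_{j-1})$ is odd. Therefore $g_1\in[h_1-1,h_1]$ and $g_1<z_1$, and the first inequality in \eqref{tests} holds.

Suppose inductively that $g_i\in G_j\cap[h_i-1,h_i]$ and $g_i<z_i<h_i$. Then $z_i\notin G_j$, so there is $g_{i+1}\in G_j\cap(z_i,z_i+1)$. We have $g_{i+1}>g_i+1\ge h_i$, and \eqref{block} gives $h_{i+1}<g_{i+1}+1<z_i+2$. Moreover, $g_{i+1}\in[h_{i+1}-1,h_{i+1}]$ and $g_{i+1}<z_{i+1}$. Hence outcome {\sf A} never occurs. This contradiction proves the claim, and so $\co(x)=\co(x^+)$.

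The sets $(G_{2i-1}+1)\cup-(G_{2i}+1)$ are free chains for $x^+$, of cardinality $\lb'_{2i}$. The product of their antisymmetrizers is conjugate under $S_n\ltimes\BZ^n$ to the antisymmetrizer of the Weyl group of a Levi subalgebra $\mathfrak l\simeq\bigoplus_i\mathfrak{gl}_{\lb'_{2i}}$ that depends only on $\lb$. By Lemma~\ref{lead}, the cell of $x^+$ lies below that of the longest element of a standard parabolic subgroup conjugate to this Weyl group.

The orbit of the latter cell is the Richardson orbit of $\mathfrak l$, whose partition is $\lb$. So $\co(x)$ is this orbit, independently of $x$. The diagram automorphism exchanges the two orbits and the two signs of $x_n$.
\end{proof}

\section{Some remarks on ideals and tilting modules}

For $\mathfrak{sl}_n$, the partition $\lb(x)$ is constant on each region $R_\ce$. The following part of this statement survives in the other classical types.

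\begin{cor}
If $j\equiv\pi\pmod2$, then $\lb'_1+\dots+\lb'_j$, where $\lb=\lb(x)$, is constant on each dominant region $R_\ce$ of the Shi arrangement.
\end{cor}

\begin{proof}
Step~1 only compares differences of letters with $1$, and $\ce$ determines these comparisons. Each deletion in Step~2 lowers $M$ by $2$. So Theorem~\ref{main}(i) reads
\[
\Phi_j(\lb)=2\#(Y\setminus S_j)+2\#\{i\ge1\mid M(S_j)\ge j+2i-1+\eta\}.
\]
The inequality on the right holds if and only if $s_p+s_q<1$ for some $1\le p\le q$ with $p+q=j+2i-1+\eta$. For orthogonal $\g$ this sum is odd, so $p\ne q$. In all cases, $s_p+s_q$ is therefore the value of a positive root at $x$.
\end{proof}

By \cite{Os}, canonical left cells govern the thick tensor ideals of tilting modules for a quantum group at a root of unity. Combining Theorems~\ref{main} and \ref{veryeven} with Bezrukavnikov's proof of the quantum Humphreys conjecture \cite{B1}, we obtain the following.

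\begin{cor}
Consider Lusztig's quantum group of $\g^\vee$ at a root of unity of odd order $\ell$ greater than the Coxeter number. Let $T(\mu)$ be an indecomposable tilting module in the principal block, and let $\rho^\vee$ be the half-sum of the positive roots of $\g^\vee$. The support variety of $T(\mu)$ is the closure of the orbit given by Theorems~\ref{main} and \ref{veryeven} for the alcove containing $(\mu+\rho^\vee)/\ell$.
\end{cor}

\begin{exs}
(1) For $\g=\so_5$, the region $x_2<1<x_1-x_2$ meets two cells. Here $\lb(x)=(2,2)$ if $x_1+x_2<2$, and $\lb(x)=(2,1,1)$ otherwise.

(2) For $\g=\so_7$, we have $\lb(x)\ge(4,2)$ exactly when
\[
x_1<1,\qquad\text{or}\qquad x_2+x_3<1\ \text{ and }\ x_1<\max(1+x_2,\,2-x_2).
\]
This set has volume $1/3$, and an alcove has volume $1/24$. So the subregular canonical left cell has $7$ alcoves. This agrees with Lusztig's description of that cell as the set of elements having a unique reduced expression, ending in the affine simple reflection.
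\end{exs}

Our proofs use the dominance of $x$ in an essential way. They do not give the cell of an arbitrary element of $\HW$, and they do not cover the exceptional types.

\end{document}
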